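\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\FO}{F\Omega^1_A}

\begin{document}

\title{Frobenius-Witt differentials and conormal modules:\\
a short proof of the regularity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a finiteness condition, T.~Saito characterized the regular local
rings of residue characteristic $p$ by their modules of Frobenius-Witt
differentials. We give a short proof of his criterion, starting from the
definition. We write down a basis of the module and check its linear
independence in the conormal module of a presentation of the Frobenius.
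The only theorem on regular local rings that we need is that they are
normal domains.
\end{abstract}

Fix a prime number $p$. To a ring $A$, Saito \cite{Sa} attaches the module
$\FO$ of Frobenius-Witt differentials, together with a mapping
$w\colon A\to\FO$ (Definition \ref{dfFW}). For rings over
${\mathbf Z}/p^2{\mathbf Z}$, the construction is due to Dupuy, Katz,
Rabinoff and Zureick-Brown \cite{DKRZ}. Suppose that $A$ is a noetherian
local ring of dimension $d$, whose residue field $k$ has characteristic $p$
and satisfies $[k:k^p]=p^r<\infty$. The main theorem of \cite{Sa} asserts,
under a finiteness condition, that the regularity of $A$ is equivalent to
$\FO$ being free of rank $d+r$ over $A/pA$. We reprove all of it in
Theorem \ref{thmreg}.

Let $u_1,\ldots,u_n$ consist of a minimal system of generators of the
maximal ideal and a lifting of a $p$-basis of $k$. The candidate for a
basis is $w(u_1),\ldots,w(u_n)$, and the main point is its linear
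independence. For $E=k$ or $E=A/pA$, we extend the mapping $a\mapsto a^p$
to a surjection onto $E$ from a polynomial ring over $A$, with kernel $I$.
In Section \ref{sFW}, we obtain a linear mapping
$$\FO\longrightarrow I/I^2,\qquad w(a)\longmapsto a-\tilde a^{\,p},$$
where $\tilde a$ is a polynomial lifting the class of $a$ in $E$. The
images of the $w(u_i)$ are explicit generators of $I$, apart from at most
one further generator. Taking $E=k$ in Section \ref{sfib}, we find a basis
of $\FO\otimes_Ak$. Taking $E=A/pA$ in Section \ref{sreg}, we find a basis
of $\FO$ when $A$ is regular. Equal and mixed characteristic are treated
together, and we never use the module of Frobenius-Witt differentials of a
ring other than $A$.

The proof in \cite{Sa} first determines $F\Omega^1$ for polynomial rings,
quotients and localizations. It then presents $A/p^2A$ over a Cohen ring
and applies the theory of relative complete intersections. Hochster and
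Jeffries \cite{HJ} independently found a criterion of the same form, using
$p$-derivations modulo $p^2$ on polynomial and power series rings. Takeuchi
\cite[Theorem 4.5]{Ta} proved a logarithmic version by passing to the
completion and using \cite[Proposition 2.6]{Sa}. He relaxed the finiteness
condition to the $F$-finiteness of $A/pA$, and our argument works in this
same generality. Shimada \cite{Sh} proved a derived version by means of
perfectoid rings. Mao \cite[Theorem 5.2]{Mao} characterized regularity by
the flatness of the Frobenius-Witt cotangent complex, with no
$F$-finiteness assumption; we do not reprove this result. None of these
tools is needed below.

Our two main ingredients have known sources. The expression
$a-\tilde a^{\,p}$, and the two identities in the proof of Proposition
\ref{prcon}, come from \cite[Section 4]{Sa}. There they serve, after the
criterion has been proved, to compare $F\Omega^1$ with cotangent complexes.
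The ring $A[u_1^{1/p},\ldots,u_n^{1/p}]$ used in Proposition \ref{prker} is
also familiar. In characteristic $p$, that proposition amounts to the
classical existence of a $p$-basis of an $F$-finite regular local ring
(see \cite{KN}). In mixed characteristic, such rings are studied by Gabber
and Ramero \cite[Section 9.6]{GR}, and the description of $A/pA$ as their
quotient by a $p$-th root of a unit multiple of $p$ is the first step in a
perfectoid tower (cf.\ \cite{INS}, \cite{Ha}). The contribution of this
note is the observation that these two ingredients, in elementary form,
already prove the criterion.

Besides Nakayama's lemma and the existence of $p$-bases of fields, we use
two facts from \cite{Mat}. A finite extension of noetherian rings preserves
the dimension, and the maximal ideals lie over maximal ideals (Section 9).
A regular local ring is an integrally closed domain (Theorems 14.3 and
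19.4).

\section{Frobenius-Witt derivations and conormal modules}\label{sFW}

We recall the definition and construct Frobenius-Witt derivations with
values in conormal modules. Put
$P(X,Y)=((X+Y)^p-X^p-Y^p)/p\in{\mathbf Z}[X,Y]$. This polynomial is
homogeneous of degree $p$.

\begin{df}[{\cite[Definitions 1.1 and 2.2]{Sa}}]\label{dfFW}
An {\em FW-derivation} from a ring $A$ to an $A$-module $M$ is a mapping
$D\colon A\to M$ satisfying
\begin{align}
D(a+b)&=D(a)+D(b)-P(a,b)\,D(p),\label{eqadd}\\
D(ab)&=b^pD(a)+a^pD(b)\label{eqmul}
\end{align}
for all $a,b\in A$. The $A$-module $\FO$ is defined by generators $w(a)$,
$a\in A$, and the relations {\rm (\ref{eqadd})} and {\rm (\ref{eqmul})}
for $D=w$.
\end{df}

Thus every FW-derivation $A\to M$ factors through $w$ by a unique
$A$-linear mapping $\FO\to M$. The first part of the next lemma is
\cite[Lemma 1.2.3]{Sa}, whose short argument we include.

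\begin{lm}\label{lmD}
Let $A$ be a local ring of residue characteristic $p$ and let
$D\colon A\to M$ be an FW-derivation.

{\rm 1.} The values of $D$ are killed by $p$. In particular, $\FO$ is an
$A/pA$-module.

{\rm 2.} If $D(p)=0$, then $\{a\in A\mid D(a)=0\}$ is a subring containing
$pA$ and all $p$-th powers.
\end{lm}

\begin{proof}
1. By (\ref{eqmul}), we have $D(1)=0$. Since $P(ma,a)=a^pP(m,1)$, induction
on the integer $m\geqq1$ using (\ref{eqadd}) gives $D(ma)=mD(a)+a^pD(m)$.
For $m=p$, comparison with (\ref{eqmul}) yields $p(1-p^{p-1})D(a)=0$, and
$1-p^{p-1}$ is a unit.

2. The mapping $D$ is now additive, so its zeros form a subring by
(\ref{eqmul}). By 1, both $D(pa)=pD(a)$ and $D(a^p)=pa^{p(p-1)}D(a)$
vanish.
\end{proof}

\begin{pr}\label{prcon}
Let $E$ be a quotient of a ring $A$ in which $p=0$, and write
$\bar a\in E$ for the class of $a\in A$. Let $C$ be an $A$-algebra and let
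$\varphi\colon C\to E$ be a surjective morphism of rings such that
$\varphi(a)=\bar a^p$ for $a\in A$. Put $I={\rm Ker}\,\varphi$ and regard
$I/I^2$ as an $E$-module through the isomorphism $C/I\to E$. Then there is
an $E$-linear mapping
$$\theta\colon\FO\otimes_AE\to I/I^2$$
such that $\theta(w(a))$ is the class of $a-\tilde a^{\,p}$ whenever
$\tilde a\in C$ satisfies $\varphi(\tilde a)=\bar a$.
\end{pr}

\begin{proof}
We make $I/I^2$ an $A$-module through the projection $A\to E$, so that $a$
acts as multiplication by $\tilde a$. The element $a-\tilde a^{\,p}$ lies
in $I$. Since $p\in I$, changing $\tilde a$ by an element of $I$ changes
$\tilde a^{\,p}$ by an element of $pI+I^p\subset I^2$. Hence the class
$D(a)\in I/I^2$ of $a-\tilde a^{\,p}$ depends only on $a$. Taking
$\tilde p=0$, we see that $D(p)$ is the class of $p$. The identities
\begin{align*}
a+b-(\tilde a+\tilde b)^p
&=(a-\tilde a^{\,p})+(b-\tilde b^{\,p})-P(\tilde a,\tilde b)\,p,\\
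ab-(\tilde a\tilde b)^p
&=\tilde b^{\,p}(a-\tilde a^{\,p})+\tilde a^{\,p}(b-\tilde b^{\,p})
+(a-\tilde a^{\,p})(b-\tilde b^{\,p})
\end{align*}
reduce modulo $I^2$ to (\ref{eqadd}) and (\ref{eqmul}). So $D$ is an
FW-derivation, and it induces $\theta$.
\end{proof}

The conormal modules that we meet are computed by the following lemma. It
will be applied with $\fa$ a maximal ideal and with $\fa=0$.

\begin{lm}\label{lmcon}
Let $\fa$ be an ideal of a ring $A$ such that $\fa/\fa^2$ is free over
$A/\fa$, with basis $x_1,\ldots,x_e$. For $u_1,\ldots,u_n\in A$, put
$$C=A[U_1,\ldots,U_n],\qquad f_i=u_i-U_i^p,\qquad
K=\fa C+(f_1,\ldots,f_n).$$
Then $x_1,\ldots,x_e,f_1,\ldots,f_n$ is a basis of the $C/K$-module
$K/K^2$.
\end{lm}

\begin{proof}
Let $R=A[Y_1,\ldots,Y_n]$ and $\fq=\fa R+(Y_1,\ldots,Y_n)$. Separating the
degrees in the $Y_i$, we see that $x_1,\ldots,x_e,Y_1,\ldots,Y_n$ is a
basis of $\fq/\fq^2$ over $R/\fq=A/\fa$. Make $C$ an $R$-algebra by
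$Y_i\mapsto f_i$. Then $C=R[U_1,\ldots,U_n]/(U_i^p-u_i+Y_i)_i$ is free over
$R$ and $K=\fq C$. Therefore $K/K^2=\fq/\fq^2\otimes_RC$.
\end{proof}

\section{The fiber at the closed point}\label{sfib}

From now on, $A$ is a noetherian local ring with maximal ideal $\m$, whose
residue field $k$ has characteristic $p$ and satisfies
$[k:k^p]=p^r<\infty$. We choose a minimal system of generators
$x_1,\ldots,x_e$ of $\m$ and elements $t_1,\ldots,t_r\in A$ lifting a
$p$-basis of $k$. Thus the monomials $\bar t^{\,\alpha}$ with
$0\leqq\alpha_j<p$ form a basis of $k$ over $k^p$. Equivalently, the
morphism of rings
\begin{equation}
k[T_1,\ldots,T_r]/(\bar t_j-T_j^p)_j\longrightarrow k,\qquad
\sum c_\alpha T^\alpha\longmapsto\sum c_\alpha^p\,\bar t^{\,\alpha}
\label{eqk}
\end{equation}
is an isomorphism. The following proposition is a form of
\cite[Proposition 2.6]{Sa}.

\begin{pr}\label{prfib}
The elements $w(x_1),\ldots,w(x_e),w(t_1),\ldots,w(t_r)$ form a basis of
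the $k$-vector space $\FO\otimes_Ak$.
\end{pr}

\begin{proof}
Let $M$ be the quotient of $\FO\otimes_Ak$ by the span of these elements
and let $D\colon A\to M$ be the FW-derivation induced by $w$. Since
$\m M=0$, we have $D(ax_i)=0$ for $a\in A$ by (\ref{eqmul}), and $D$ is
additive on $\m$ by (\ref{eqadd}). So $D$ vanishes on $\m$, and in
particular at $p$. The ring $A$ is generated by $\m$, the $p$-th powers and
the $t_j$. Hence $D=0$ by Lemma \ref{lmD}.2, that is, $M=0$.

For the independence, define $\varphi\colon A[T_1,\ldots,T_r]\to k$ by
$a\mapsto\bar a^p$ and $T_j\mapsto\bar t_j$. By (\ref{eqk}), it is
surjective and its kernel $I$ is generated by $\m$ and the $t_j-T_j^p$.
Take $\tilde x_i=0$ and $\tilde t_j=T_j$ in Proposition \ref{prcon}. Then
$\theta$ sends $w(x_i)$ to $x_i$ and $w(t_j)$ to $t_j-T_j^p$. These images
form a basis of $I/I^2$, by Lemma \ref{lmcon} with $\fa=\m$.
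\end{proof}

\section{Regularity criterion}\label{sreg}

We keep the notation of Section \ref{sfib} and put $A_1=A/pA$ and
$d=\dim A$. A ring over ${\mathbf F}_p$ is called $F$-finite if its
Frobenius endomorphism is finite. We first check that the finiteness
condition of \cite{Sa} implies this property for $A_1$.

\begin{lm}\label{lmfin}
If $S=A/\sqrt{pA}$ is a localization of an algebra of finite type over a
field $k_1$ with $[k_1:k_1^p]<\infty$, then $A_1$ is $F$-finite.
\end{lm}

\begin{proof}
Write $S$ as a localization of $k_1[y_1,\ldots,y_m]$. Since
$a/s=(1/s)^p\cdot as^{p-1}$, it is spanned over $S^p$ by the finitely many
$cy^\alpha$, where $c$ runs through a basis of $k_1$ over $k_1^p$ and
$0\leqq\alpha_i<p$. Thus $S$ is $F$-finite. The ideal $N=\sqrt{pA}/pA$ of
$A_1$ is nilpotent. Each $N^i/N^{i+1}$ is finite over $S$, and hence is
finite over $A_1$ acting through the Frobenius. The same then holds for
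$A_1$.
\end{proof}

Suppose that $A$ is regular, so that $e=d$. Put $n=d+r$ and
$(u_1,\ldots,u_n)=(x_1,\ldots,x_d,t_1,\ldots,t_r)$. We set
$$C=A[U_1,\ldots,U_n],\qquad f_i=u_i-U_i^p,\qquad K=(f_1,\ldots,f_n),\qquad
B=C/K.$$
The morphism $\varphi\colon C\to A_1$ defined by $a\mapsto\bar a^p$ and
$U_i\mapsto\bar u_i$ kills $K$, and so induces $\psi\colon B\to A_1$.

\begin{pr}\label{prker}
Suppose that $A$ is regular and that $A_1$ is $F$-finite.

{\rm 1.} The ring $B$ is a regular local ring, with maximal ideal
$\m_B=(U_1,\ldots,U_d)$.

{\rm 2.} The morphism $\psi$ is surjective and its kernel is principal.
\end{pr}

\begin{proof}
1. The ring $B$ is finite and free over $A$, so it is noetherian of
dimension $d$. Each of its maximal ideals contains $\m$, and therefore
contains $U_1,\ldots,U_d$, because $U_i^p=x_i$ for $i\leqq d$. The quotient
$B/(U_1,\ldots,U_d)$ is the source of (\ref{eqk}), which is a field. So $B$
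is local and its maximal ideal is generated by these $d$ elements.

2. By the $F$-finiteness, $\psi$ makes $A_1$ a finite $B$-module. We have
$A_1/\m_BA_1=A_1/(x_1,\ldots,x_d)=k$, and $B\to k$ is surjective by
(\ref{eqk}). Hence $\psi$ is surjective by Nakayama's lemma.

Write $p=\sum_{i=1}^da_ix_i$ with $a_i\in A$, choose $b_i\in B$ with
$\psi(b_i)=\bar a_i$, and put
$$\pi=\sum_{i=1}^db_iU_i\in B.$$
Then $\psi(\pi)=\bar p=0$. We show that $\pi$ generates the kernel. The
composition of $\psi$ with the natural morphism $A_1\to B/pB$ is
$b\mapsto b^p$, as one checks on $A$ and on the $U_i$. In particular,
$b_i^p\equiv a_i\bmod pB$, so that
$$\pi^p\equiv\sum_{i=1}^db_i^px_i\equiv\sum_{i=1}^da_ix_i=p\mod p\,\m_B.$$
Thus $\pi^pB=pB$. Now if $\psi(b)=0$, then $b^p\in pB=\pi^pB$. Since $B$ is
an integrally closed domain by 1, this forces $b\in\pi B$, whether or not
$\pi$ is zero.
\end{proof}

We can now prove the criterion.

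\begin{thm}\label{thmreg}
Let $A$ be a noetherian local ring of dimension $d$ whose residue field $k$
has characteristic $p$ and satisfies $[k:k^p]=p^r<\infty$. Consider the
conditions:

{\rm (1)} $\FO$ is a free module of rank $d+r$ over $A_1=A/pA$.

{\rm (1$'$)} $\dim_k(\FO\otimes_Ak)=d+r$.

{\rm (2)} The ring $A$ is regular.

{\rm 1.} The implications
{\rm (1)}$\Rightarrow${\rm (1$'$)}$\Leftrightarrow${\rm (2)} hold without
further assumptions.

{\rm 2.} If $A_1$ is $F$-finite, then {\rm (2)} implies {\rm (1)}, so that
all three conditions are equivalent. This applies in particular if
$A/\sqrt{pA}$ is essentially of finite type over a field having a finite
$p$-basis.
\end{thm}

This contains \cite[Theorem 3.4]{Sa}, where part 2 is stated under the last
hypothesis and for $A$ either flat over ${\mathbf Z}_{(p)}$ or killed
by $p$.

\begin{proof}
1. Tensoring with $k$ gives (1)$\Rightarrow$(1$'$). By Proposition
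\ref{prfib}, condition (1$'$) means that $e=d$, which is the definition of
regularity.

2. The last sentence is Lemma \ref{lmfin}. Suppose that $A$ is regular and
that $A_1$ is $F$-finite. With the notation of Proposition \ref{prker}, we
show that $w(u_1),\ldots,w(u_n)$ is a basis of the $A_1$-module $\FO$.

Let $M=\FO/\sum_iA\,w(u_i)$. Since $\varphi$ is surjective, the ring $A$ is
generated by $pA$, the $p$-th powers and the $u_i$. By Lemma \ref{lmD}.2,
the FW-derivation $A\to M/A\,w(p)$ is therefore zero, so $M$ is generated
by $w(p)$. We have $M=\m M$ by Proposition \ref{prfib}. Hence $M=0$ by
Nakayama's lemma, and the $w(u_i)$ generate $\FO$.

Let $I={\rm Ker}\,\varphi$. Proposition \ref{prcon}, with $E=A_1$ and
$\tilde u_i=U_i$, gives an $A_1$-linear mapping $\FO\to I/I^2$ sending
$w(u_i)$ to $f_i$. It remains to see that the $f_i$ are linearly
independent in $I/I^2$. By Lemma \ref{lmcon} with $\fa=0$, they form a
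basis of $K/K^2$ over $B$, and hence a basis of $K/KI$ over $C/I=A_1$. So
it suffices to show that $K/KI\to I/I^2$ is injective, that is,
$$K\cap I^2\subset KI.$$
By Proposition \ref{prker}.2, we have $I=K+gC$ for some $g\in C$, and so
$I^2=KI+g^2C$. If $y+g^2c\in K$ with $y\in KI$ and $c\in C$, then
$g^2c\in K$. Since $B=C/K$ is a domain, either $g\in K$ or $c\in K$. In
both cases $g^2c\in KI$, as required.
\end{proof}

\end{document}
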